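# A short proof of concentration for Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chafaï, Hardy and Maïda proved that the empirical measure of a Coulomb gas in $\mathbb R^d$, $d\ge2$, concentrates at speed $N^2$ around the equilibrium measure, in the bounded Lipschitz and Wasserstein distances. We give a short, self-contained proof. It rests on one pointwise inequality, obtained by perturbing the equilibrium measure with a small bump. It needs no prior transport inequality and no regularity theory for the equilibrium measure, and it removes the original growth hypothesis on $\Delta V$. As by-products, we recover both Coulomb transport inequalities and remove the term $N\log N$ from the two-dimensional bound.

## 1. Introduction

### 1.1 Setting and statement

Let $g(x)=-\log|x|$ if $d=2$ and $g(x)=|x|^{2-d}$ if $d\ge3$, so that $-\Delta g=c_d\delta_0$ with $c_d>0$. Let $B_R$ be the closed centred ball of radius $R$, and $|B_R|$ its volume. Put
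$$
\mathcal E(\mu,\nu)=\iint g(x-y)\,d\mu(x)\,d\nu(y),\qquad \mathcal E(\mu)=\mathcal E(\mu,\mu).
$$
We identify a density with the measure it defines.

A potential $V:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is *admissible* if it is lower semicontinuous, finite on a set of positive capacity, and $V(x)-2\cdot\mathbf 1_{d=2}\log|x|\to+\infty$ as $|x|\to\infty$. The integrand of
$$
\mathcal E_V(\mu)=\iint\Big(g(x-y)+\tfrac12V(x)+\tfrac12V(y)\Big)\,d\mu(x)\,d\mu(y)
$$
is then bounded below. By Frostman's theorem [11, Thm. 2.1], $\mathcal E_V$ has a finite minimum $I$ over probability measures. It is attained at a unique measure $\mu_V$, the *equilibrium measure*, which has compact support.

The Coulomb gas at inverse temperature $\beta>0$ is the probability measure $\mathbb P=Z^{-1}e^{-\beta H_N/2}\,dx_1\cdots dx_N$, where
$$
H_N=\sum_{i\ne j}g(x_i-x_j)+N\sum_{i=1}^N V(x_i).
$$
As in [2], we assume that
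$$
\int e^{-\frac\beta2\left(V(x)-\mathbf 1_{d=2}\log(1+|x|^2)\right)}\,dx<\infty. \tag{H}
$$
The empirical measure is $\hat\mu_N=\frac1N\sum_i\delta_{x_i}$.

We treat two distances at once. Set
$$
D(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu):\ f\text{ is 1-Lipschitz and }|f|\le w\Big\}
$$
in either of the following cases.

- **(BL)** $w=1$. Then $D$ is the bounded Lipschitz distance.
- **(W)** $w(x)=|x|$. Then $D$ is the Wasserstein distance $W_1$, by Kantorovich–Rubinstein duality (normalize $f(0)=0$). In this case we also assume $\liminf_{|x|\to\infty}V(x)/|x|^2>0$.

**Theorem 1.** *Let $V$ be admissible and $C^2$. In each of the cases (BL) and (W), there are constants $a>0$, $b\in\mathbb R$ and a function $c$, depending only on $d$ and $V$, with the following property. For every $\beta>0$ satisfying (H), $c(\beta)$ is finite, and for all $N\ge2$ and $r>0$,*
$$
\mathbb P\big(D(\hat\mu_N,\mu_V)\ge r\big)\le\exp\Big(-a\beta N^2r^2+\mathbf 1_{d=2}\tfrac\beta4N\log N+b\beta N^{2-2/d}+c(\beta)N\Big). \tag{1}
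$$
*If $\liminf_{|x|\to\infty}V(x)/|x|^\kappa>0$ for some $\kappa>0$, then $c(\beta)=O(|\log\beta|)$ as $\beta\to0$ and $c(\beta)=O(1)$ as $\beta\to\infty$.*

This contains the main theorem of Chafaï, Hardy and Maïda [2, Thm. 1.5]. They assume in addition that
$$
\limsup_{|x|\to\infty}\frac1{V(x)}\sup_{|y-x|<1}\Delta V(y)<2(d+2), \tag{$*$}
$$
which excludes, for example, $V(x)=e^{|x|^2}$.

### 1.2 Previous proofs

There are two established approaches.

*Transport inequalities.* The proof in [2, §§2–4] is inspired by Maïda and Maurel-Segala [6]. It first proves a transport inequality on compact sets, using an extension lemma and an approximation lemma. It then obtains a global inequality by moving the tail of a measure onto a sphere and estimating the change in energy. Finally, it applies that inequality to a smeared empirical measure. Smearing changes the potential energy of every particle, however distant. This error is absorbed using $(*)$ and a reserved fraction of the Hamiltonian. The lower bound on $Z$ uses the regularity fact that $\mu_V$ has finite entropy. García-Zelada [4] adapted this approach to compact manifolds.

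*Splitting.* Sandier and Serfaty [10] and Rougerie and Serfaty [9] expand $H_N$ around $\mu_V$. They control the remainder by smeared electric fields, using that $\mu_V$ has a bounded density. This gives estimates for localized test functions; see [12, Chs. 4–5] for a current account. Padilla-Garza [8] and García-Zelada and Padilla-Garza [5] obtain global distances by adding a localization inequality for negative Sobolev norms. The paper [5] gives in this way a second approach to the results of [2], and extends them to Riesz-type kernels. It takes $\mu_V\in L^\infty$ as a hypothesis.

### 1.3 What is new

The proof of Theorem 1 is contained in Section 2. It is short for two reasons.

1. **One inequality does the work of several arguments.** Perturbing $\mu_V$ by a smooth bump gives the pointwise bound (8). Integrated against $\hat\mu_N$, it bounds $H_N$ from below. Integrated against $\mu_V$, it gives the entropy bound needed for $Z$. It replaces the quasi-everywhere Euler–Lagrange conditions and the regularity theory of $\mu_V$. It also involves no smoothing of $V$ outside a fixed ball, so $(*)$ disappears.
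2. **Clipping the test function handles the tails.** The clipped function is controlled by the energy. The remainder is controlled by a confinement term already present in (8). This replaces the extension lemma and tail surgery of [2], and the Sobolev localization of [5, 8].

The other ingredients are classical. Replacing $g$ by a smaller, smeared kernel is Onsager's idea [7]. The expansion around $\mu_V$ with the effective potential $\zeta$ comes from [9, 10]. Green's formula with Cauchy–Schwarz, and Jensen's inequality for $Z$, are used as in [2]. Inequality (8) can be viewed as a finite-scale form of the Lewy–Stampacchia bound for the obstacle problem.

Apart from the facts recalled in §1.1, the only potential theory we use is Newton's theorem: *the mean of $g$ over the sphere of centre $x$ and radius $s$ is the value of $g$ at distance $\max(|x|,s)$ from the origin.*

Sections 3 and 4 are complements and are not needed for Theorem 1. Our constants are explicit, but they differ from those given in [2, Thm. 1.9] for potentials with bounded Laplacian.

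## 2. Proof of Theorem 1

### Notation

Put
$$
\ell=2\mathcal E(\mu_V)+\int V\,d\mu_V=I+\mathcal E(\mu_V),\qquad \zeta=2\,g*\mu_V+V-\ell .
$$
Since $\mu_V$ has compact support, $\zeta(x)=V(x)-2\cdot\mathbf 1_{d=2}\log|x|+O(1)$ at infinity. In both cases we can therefore fix $R\ge1$ and $K>0$ such that
$$
\operatorname{supp}\mu_V\subset B_{R-1},\qquad w^2\le K\zeta\ \text{ outside }B_R .
$$
Let $T=0$ on $B_R$ and $T=\zeta$ outside $B_R$. Then $T\ge0$.

Fix a smooth radial probability density $\lambda$ supported in $B_{1/2}$. For $0<\varepsilon\le1$, set
$$
\lambda_\varepsilon(x)=\varepsilon^{-d}\lambda(x/\varepsilon),\qquad k_\varepsilon=\lambda_\varepsilon*\lambda_\varepsilon,\qquad g_\varepsilon=g*k_\varepsilon .
$$
Define $\mathcal E_\varepsilon$ like $\mathcal E$, with the smooth kernel $g_\varepsilon$ in place of $g$. Thus $\mathcal E_\varepsilon(\eta)=\mathcal E(\eta*\lambda_\varepsilon)$ for every compactly supported signed measure $\eta$. Newton's theorem, a change of variables, and Taylor's formula give, respectively,
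$$
g_\varepsilon\le g,\quad\text{with equality for }|x|\ge\varepsilon, \tag{2}
$$
$$
g_\varepsilon(0)=\varepsilon^{2-d}g_1(0)+\mathbf 1_{d=2}\log\tfrac1\varepsilon,\qquad (g-g_\varepsilon)(x)=\varepsilon^{2-d}(g-g_1)(x/\varepsilon), \tag{3}
$$
$$
V*\lambda_\varepsilon\le V+A\varepsilon^2\quad\text{and}\quad V*k_\varepsilon\le V+A\varepsilon^2\quad\text{on }B_R . \tag{4}
$$
Here $A=\frac12\sup_{B_{R+1}}\|\nabla^2V\|$. The linear Taylor term vanishes because the mollifiers are even.

### Step 1. The smoothed energy controls the distance

Let $\mu,\nu$ be compactly supported probability measures with $\operatorname{supp}\nu\subset B_R$. The function $h=(\mu-\nu)*\lambda_\varepsilon$ is smooth, compactly supported, and has integral zero. So $u=g*h$ satisfies $-\Delta u=c_dh$, with $u=O(|x|^{1-d})$ and $\nabla u=O(|x|^{-d})$ at infinity. Green's formula gives
$$
c_d\,\mathcal E_\varepsilon(\mu-\nu)=c_d\int uh=\int|\nabla u|^2\ \ge0 .
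$$

Let $f$ be 1-Lipschitz with $|f|\le w$, and clip it:
$$
\varphi=\max\big(-m,\min(f,m)\big),\qquad m(x)=(2R-|x|)_+ .
$$
Then $\varphi$ is 1-Lipschitz and supported in $B_{2R}$, so
$$
\int\varphi h=\frac1{c_d}\int\nabla\varphi\cdot\nabla u\le\Big(\frac{|B_{2R}|}{c_d}\,\mathcal E_\varepsilon(\mu-\nu)\Big)^{1/2}.
$$
Since $|\varphi-\varphi*\lambda_\varepsilon|\le\varepsilon/2$, we have $\int\varphi\,d(\mu-\nu)\le\int\varphi h+\varepsilon$. Moreover $|f-\varphi|\le w$ everywhere, and $f=\varphi$ on $B_R$, because $w\le R\le m$ there. Hence
$$
D(\mu,\nu)\le\Big(\frac{|B_{2R}|}{c_d}\,\mathcal E_\varepsilon(\mu-\nu)\Big)^{1/2}+\varepsilon+\int_{|x|>R}w\,d\mu . \tag{5}
$$
The last integral is at most $(K\int T\,d\mu)^{1/2}$. With $M=|B_{2R}|/c_d+1+K$, the Cauchy–Schwarz inequality gives
$$
D(\mu,\mu_V)^2\le M\Big(\mathcal E_\varepsilon(\mu-\mu_V)+\varepsilon^2+\int T\,d\mu\Big). \tag{6}
$$

### Step 2. The pointwise inequality

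Let $\nu$ be a compactly supported probability measure with $\mathcal E_V(\nu)$ and $\mathcal E(\nu,\mu_V)$ finite. For $0\le t\le1$, expanding the square gives
$$
\mathcal E_V\big((1-t)\mu_V+t\nu\big)=I+t\int\zeta\,d\nu+t^2\,\mathcal E(\nu-\mu_V). \tag{7}
$$
Since $I$ is the minimum, $\int\zeta\,d\nu\ge0$. For the bump $\nu=k_\varepsilon(\cdot-x)$, this reads
$$
2\,g_\varepsilon*\mu_V(x)+V*k_\varepsilon(x)-\ell\ge0 .
$$
It follows that
$$
\boxed{\ \zeta_\varepsilon:=2\,g_\varepsilon*\mu_V+V-\ell\ \ge\ T-A\varepsilon^2\quad\text{on }\mathbb R^d.\ } \tag{8}
$$
Indeed, on $B_R$ this is the preceding inequality combined with (4). A point outside $B_R$ is at distance more than $1$ from $\operatorname{supp}\mu_V$, so there $\zeta_\varepsilon=\zeta=T$ by (2).

### Step 3. Integrating (8) against $\hat\mu_N$

Write $D_N=D(\hat\mu_N,\mu_V)$. For every configuration,
$$
\begin{aligned}
\frac{H_N}{N^2}+\frac{g_\varepsilon(0)}N
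&\ge\mathcal E_\varepsilon(\hat\mu_N)+\int V\,d\hat\mu_N\\
&=\ell-\mathcal E_\varepsilon(\mu_V)+\mathcal E_\varepsilon(\hat\mu_N-\mu_V)+\int\zeta_\varepsilon\,d\hat\mu_N\\
&\ge I+\mathcal E_\varepsilon(\hat\mu_N-\mu_V)+\int T\,d\hat\mu_N-A\varepsilon^2\\
&\ge I+\frac{D_N^2}{2M}+\frac12\int T\,d\hat\mu_N-\Big(A+\frac12\Big)\varepsilon^2 .
\end{aligned}
$$
The first line uses (2), and the second expands the square. The third uses (8) and $\mathcal E_\varepsilon(\mu_V)\le\mathcal E(\mu_V)$. The fourth uses (6) and $\mathcal E_\varepsilon(\hat\mu_N-\mu_V)\ge0$.

For the rest of this section, take $\varepsilon=N^{-1/d}$. Multiplying by $N^2$, and using (3) and $N\ge2$, we obtain
$$
H_N\ge N^2I+\frac{N^2D_N^2}{2M}+\sum_{i=1}^NT(x_i)-\mathbf 1_{d=2}\frac N2\log N-b_1N^{2-2/d}, \tag{9}
$$
where $b_1=g_1(0)+A+\frac12$.

### Step 4. Integrating (8) against $\mu_V$

By the definition of $\ell$, we have $\int\zeta_\varepsilon\,d\mu_V=2\mathcal E_\varepsilon(\mu_V)-2\mathcal E(\mu_V)$. So (8) gives
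$$
\iint(g-g_\varepsilon)(x-y)\,d\mu_V(x)\,d\mu_V(y)\le A\varepsilon^2/2 .
$$
The function $g-g_1$ is nonnegative and tends to $+\infty$ at the origin. Fix $\theta\in(0,1)$ with $g-g_1\ge1$ on $B_\theta$, and put $L=\sup k_\theta$. Then $k_\theta\le L(g-g_1)$ everywhere. By (3), this rescales to $k_{\theta\varepsilon}\le L\varepsilon^{-2}(g-g_\varepsilon)$. Hence the smooth probability density $\rho=\mu_V*\lambda_{\theta\varepsilon}$ satisfies
$$
\int\rho\log\rho\le\int\rho^2=\iint k_{\theta\varepsilon}(x-y)\,d\mu_V(x)\,d\mu_V(y)\le S:=LA/2 . \tag{10}
$$
By (2) and (4), it also satisfies
$$
\mathcal E(\rho)\le\mathcal E(\mu_V),\qquad\int V\rho\le\int V\,d\mu_V+A\varepsilon^2 . \tag{11}
$$

For any bounded, compactly supported probability density $p$ on $(\mathbb R^d)^N$, Jensen's inequality gives
$$
\log Z\ge\log\int_{\{p>0\}}\frac{e^{-\beta H_N/2}}{p}\,p\ \ge-\frac\beta2\int H_N\,p-\int p\log p . \tag{12}
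$$
Take $p=\rho^{\otimes N}$, for which $\int H_N\,p=N(N-1)\mathcal E(\rho)+N^2\int V\rho$. By (10), (11) and $N\le N^{2-2/d}$,
$$
\log Z\ge-\frac\beta2\Big(N^2I+b_2N^{2-2/d}\Big)-NS,\qquad b_2=A+|\mathcal E(\mu_V)| . \tag{13}
$$

### Conclusion

Insert (9) and (13) into $\mathbb P(D_N\ge r)=Z^{-1}\int_{\{D_N\ge r\}}e^{-\beta H_N/2}$. Bound $D_N$ below by $r$ and extend the integral to $(\mathbb R^d)^N$, where it factorizes. This gives (1) with
$$
a=\frac1{4M},\qquad b=\frac{b_1+b_2}2,\qquad c(\beta)=S+\log\int e^{-\beta T(x)/2}\,dx .
$$

Outside $B_R$, the function $T$ differs from $V-\mathbf 1_{d=2}\log(1+|x|^2)$ by a bounded function. So (H) makes $c(\beta)$ finite. Since $T\ge0$ and $T=0$ on $B_R$, the function $c$ is nonincreasing and at least $S+\log|B_R|$.

If $\liminf V(x)/|x|^\kappa>0$, then $T(x)\ge\gamma|x|^\kappa-\gamma'$ for some $\gamma,\gamma'>0$. Hence $c$ is finite everywhere, and is therefore bounded as $\beta\to\infty$. By scaling, $c(\beta)\le\frac d\kappa\log\frac1\beta+O(1)$ as $\beta\to0$. ∎

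**Remark.** Smoothness of $V$ was used only through (4) and local integrability. The proof therefore also covers admissible potentials that are the sum of a $C^2$ function and a superharmonic function; compare [2, Rem. 1.10].

## 3. The Coulomb transport inequalities

Letting $\varepsilon\to0$ in Step 1 recovers [2, Thms. 1.1 and 1.2]. Neither that step, nor (7), nor the choice of $R,K,T,M$ used any smoothness of $V$.

**Theorem 2.**

*(i) Let $R\ge1$. If $\mu,\nu$ are probability measures on $B_R$ with finite energy, then*
$$W_1(\mu,\nu)^2\le c_d^{-1}|B_{2R}|\,\mathcal E(\mu-\nu).$$

*(ii) Let $V$ be admissible. In both cases (BL) and (W), every probability measure $\mu$ on $\mathbb R^d$ satisfies*
$$D(\mu,\mu_V)^2\le M\big(\mathcal E_V(\mu)-\mathcal E_V(\mu_V)\big).$$

*Proof.* By (2) and (3), $g_\varepsilon\le g$ and $g_\varepsilon\to g$ pointwise. The kernels $g_\varepsilon$ are also uniformly bounded below on bounded sets. Fatou's lemma therefore gives $\mathcal E_\varepsilon(\mu,\nu)\to\mathcal E(\mu,\nu)$ for all compactly supported probability measures $\mu,\nu$. If both have finite energy, then $\mathcal E_\varepsilon(\mu-\nu)\ge0$ forces $\mathcal E(\mu,\nu)<\infty$, and so $\mathcal E_\varepsilon(\mu-\nu)\to\mathcal E(\mu-\nu)$. Now (i) follows from (5), which holds for any $R\ge1$ and does not involve $V$.

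For (ii), we may assume $\mathcal E_V(\mu)<\infty$. Suppose first that $\mu$ has compact support. If $\mu(B_R)>0$, apply the inequality $\int\zeta\,d\nu\ge0$ of Step 2 to the conditioned measure $\nu=\mu(\cdot\mid B_R)$. In all cases we get $\int_{B_R}\zeta\,d\mu\ge0$. Then (7) with $t=1$ gives
$$
\mathcal E_V(\mu)-I=\mathcal E(\mu-\mu_V)+\int\zeta\,d\mu\ge\mathcal E(\mu-\mu_V)+\int T\,d\mu .
$$
The claim follows by letting $\varepsilon\to0$ in (6).

For general $\mu$, apply this to $\mu_n=\mu(\cdot\mid B_n)$. Dominated convergence gives $\mathcal E_V(\mu_n)\to\mathcal E_V(\mu)$. Also $w\in L^1(\mu)$. This is trivial in case (BL), and in case (W) the integrand of $\mathcal E_V$ is at least $\gamma(|x|^2+|y|^2)-\gamma'$ for some $\gamma,\gamma'>0$. Hence $D(\mu_n,\mu)\le\int w\,d|\mu_n-\mu|\to0$, and (ii) follows. ∎

## 4. Removing the logarithm in dimension two

A better choice of $p$ in (12) cancels the logarithmic term in (9).

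**Theorem 3.** *Let $d=2$. Under the hypotheses of Theorem 1, inequality (1) holds without the term $\frac\beta4N\log N$, with the same $a$, with $b=\frac12(b_1+A+\log(8R))$, and with $c(\beta)+1$ in place of $c(\beta)$.*

*Proof.* Let $\rho$ be the density of Step 4. It is supported in the square $[-R,R]^2$. Put $q=\lfloor\sqrt N\rfloor$. Since $q\le N\le3q^2$, we can write $N=n_1+\dots+n_q$ with integers $1\le n_j\le3q$.

Cut the square into $q$ vertical strips of $\rho$-masses $n_j/N$. Cut the $j$-th strip horizontally into $n_j$ rectangles of mass $1/N$. The resulting rectangles $Q_1,\dots,Q_N$ have heights summing to $2Rq$ and widths summing to at most $6Rq$. Thus $\sum_i\operatorname{diam}Q_i\le8R\sqrt N$.

Let $\rho_i=N\rho\,\mathbf 1_{Q_i}$, which is a probability density. By concavity of the logarithm,
$$
\sum_i\mathcal E(\rho_i)\ge-\sum_i\log\operatorname{diam}Q_i\ge\frac N2\log N-N\log(8R).
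$$
Let $p$ be the average of $\rho_1\otimes\dots\otimes\rho_N$ over the $N!$ permutations of the variables. By (11), with $\varepsilon^2=1/N$,
$$
\int H_N\,p=N^2\mathcal E_V(\rho)-\sum_i\mathcal E(\rho_i)\le N^2I-\frac N2\log N+\big(A+\log(8R)\big)N .
$$
The $N!$ permuted products have disjoint supports up to null sets. By (10) and $N!\ge(N/e)^N$,
$$
\int p\log p=N\log N+N\int\rho\log\rho-\log N!\le(S+1)N .
$$
Insert these two bounds in (12), and use the result in place of (13) in the conclusion of Section 2. The terms $N\log N$ cancel. ∎

For fixed $\beta$, Theorems 1 and 3 give $\mathbb E\,D(\hat\mu_N,\mu_V)=O(N^{-1/d})$ in every dimension $d\ge2$.

The cancellation of $N\log N$ in the partition function is known under further regularity assumptions [10], and equal-mass boxes are used for large deviation lower bounds in [1]. The rate $N^{-1/d}$ was obtained in [8] for the bounded Lipschitz distance to the thermal equilibrium measure. For $d=\beta=2$ it is known even in $W_2$: Prod'homme proved it for the Ginibre ensemble (see [3]), and García-Arias [3] for a class of analytic potentials with convex droplet. Theorem 3 gives the rate in $W_1$ for every $\beta>0$ and every $C^2$ potential of at least quadratic growth.
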